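# Stable Selection Rules and Error Bounds for the Quantum Marginal Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fermionic state which saturates a generalized Pauli constraint up to $\varepsilon$ obeys the associated selection rule, in suitable orbitals, up to weight $\varepsilon$. The constant is optimal and, unlike in earlier work, the occupation numbers may be arbitrarily degenerate. We further prove that a state whose marginal spectra are $\varepsilon$-close to any compatible tuple is $O(\sqrt\varepsilon)$-close to a state having exactly these spectra. For tensors of format $m\times m\times m^2$, the best constant in this error bound is $2^{\Theta(m)}$. Both upper bounds rest on a second order estimate for the distance between spectra that remains valid when eigenvalues collide.

## 1 Introduction

The occupation numbers of a pure state of $N$ fermions range over a convex polytope, whose nontrivial facets are known as generalized Pauli constraints [1]. Klyachko [13] observed that a state saturating such a constraint $D\ge0$ has a very special form: most Slater determinants are absent from its expansion in natural orbitals. One calls the state *pinned* and this property its *selection rule*. In physical models one tends to meet *quasipinning* instead, where $D$ is small but positive [21]. The use of the selection rule therefore depends on whether it is stable.

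Schilling [18] studied this question for three fermions in six orbitals. Schilling, Benavides-Riveros and Vrana [20] proved stability for any number of particles and orbitals, provided that the gaps between the occupation numbers are large in terms of $D$. Their proof follows a gradient flow, which has to stay away from degenerate spectra. For degenerate spectra, the exact rule ($D=0$) was derived in [16, 19] under an additional combinatorial assumption. To our knowledge, stability without a gap condition has remained open.

We solve this problem. For every state there are orbitals in which the forbidden determinants have total weight at most $D$, and these orbitals are almost natural (Theorem 4.2). For $D=0$ this gives the exact rule for all degenerate spectra.

One may ask for more, namely for a nearby state that is exactly pinned. We obtain this from a general error bound: if the marginal spectra of a state are at distance $\varepsilon$ from a compatible tuple $q$, then some state with spectra $q$ lies at squared distance at most $C\varepsilon$ (Theorem 4.4). The constant $C$ is explicit, singly exponential, and independent of $q$. This is a quantitative form of the openness theorems of Sjamaar [22] and Knop [14], with the optimal exponent.

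For frames and for operators with uniform marginals, the corresponding question is the Paulsen problem, where the constant is polynomial [15, 5]. We show that this fails for tensors with arbitrary marginals. In the format $m\times m\times m^2$ the best constant is $2^{\Theta(m)}$ (Theorem 4.7). We do not determine its growth for fermions or for cubic formats.

Our proofs build on known ideas. The density property of Definition 5.3, and the fact that facets have it, are due to Ressayre [17], following Berenstein and Sjamaar [2]. Vergne and Walter [23] derived it from a Hessian at a nondegenerate spectrum. What we add is a version of the Hessian argument that tolerates both degenerate spectra and errors, together with the quantitative conclusions drawn from it.

## 2 Marginal Problems

### 2.1 Fermions

A *state* of $N$ fermions in $n$ orbitals is a unit vector $x\in\bigwedge^N\mathbb C^n$. The group $U(n)$ acts by changing the orbitals. The one-body density matrix $\rho(x)$ is a Hermitian $n\times n$ matrix of trace $N$. Its eigenvalues are the *occupation numbers* of $x$, and its eigenvectors are the *natural orbitals*.

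### 2.2 Tensors

A *state* of $N$ distinguishable particles is a unit vector $x\in\mathbb C^{n_1}\otimes\cdots\otimes\mathbb C^{n_N}$. Its *marginals* $\rho_1(x),\dots,\rho_N(x)$ are the partial traces of $xx^*$ onto the single factors. We collect them in a block diagonal matrix $\rho(x)$.

### 2.3 Common Notation

We treat the two settings together, using the following table.

| notation | fermions | tensors |
|---|---|---|
| $V$ | $\bigwedge^N\mathbb C^n$ | $\mathbb C^{n_1}\otimes\cdots\otimes\mathbb C^{n_N}$ |
| $K$ | $U(n)$ | $U(n_1)\times\cdots\times U(n_N)$ |
| $r$ | $n$ | $n_1+\cdots+n_N$ |
| blocks | one, of size $n$ | $N$, of sizes $n_1,\dots,n_N$ |
| basis of $V$ | Slater determinants | product basis |

Up to Section 7, *matrix* means a block diagonal complex $r\times r$ matrix, and paired indices $i,j$ lie in the same block. We identify $h\in\mathbb R^r$ with the corresponding diagonal matrix and call $h$ *sorted* if it is nonincreasing on each block. Vectors carry the euclidean norm and matrices the Frobenius norm.

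A matrix $X$ acts on $V$ through the derivative of the group action. We denote this operator by $\hat X$, and note that the adjoint of $\hat X$ is the operator of $X^*$. The basis vectors $|w\rangle$ of $V$ are labeled by their *weights* $w\in\{0,1\}^r$, each of which has exactly $N$ ones. We have
$$\hat h\,|w\rangle=(h\cdot w)\,|w\rangle .$$
The matrix unit $E_{ij}$ moves a particle from $j$ to $i$. So $\hat E_{ij}|w\rangle$ is either zero or equal to $\pm|w'\rangle$ with $h\cdot w'=h\cdot w+h_i-h_j$. By diagonalizing, we see that $\hat X$ has operator norm at most $\sqrt N\,\|X\|$ for Hermitian $X$.

For any $x\in V$, the matrix $\rho(x)$ is characterized by
$$\operatorname{tr}(\rho(x)X)=\langle x,\hat Xx\rangle\quad\text{for all }X. \tag{2.1}$$
Thus $\rho(kx)=k\rho(x)k^*$ for $k\in K$, and $\operatorname{tr}\rho(x)=N\|x\|^2$. Let $\lambda(x)\in\mathbb R^r$ be the sorted spectrum of $\rho(x)$. For a state, its entries lie in $[0,1]$. The set
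$$\Delta:=\{\lambda(x):\|x\|=1\}$$
of *compatible* spectra is a convex polytope [11]. We shall use the Hoffman–Wielandt inequality [9]: if $\xi$ is Hermitian with sorted spectrum $q$, then
$$\|\lambda(x)-q\|\le\|\rho(x)-\xi\|. \tag{2.2}$$

## 3 Pinning and Quasipinning

### 3.1 The Selection Rule

A *constraint* is an affine function $D(\lambda)=c_0+c\cdot\lambda$ with integer coefficients that is nonnegative on $\Delta$. A state $x$ is *pinned* to $D$ if $D(\lambda(x))=0$. Let $P_D$ be the orthogonal projection onto the span of those $|w\rangle$ with $D(w)=0$. The selection rule says that $P_Dx=x$ whenever $x$ is pinned, $\rho(x)=\lambda(x)$, and no block of $\lambda(x)$ has repeated entries.

The ordering inequalities $\lambda_i\ge\lambda_{i+1}$ are constraints too, but in general they carry no selection rule. The following definition sets them aside.

**Definition 3.1.** A constraint $D$ is *essential* if there is $p\in\Delta$ with $D(p)=0$ such that $p_i>p_{i+1}$ whenever $c_i>c_{i+1}$.

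Every constraint that vanishes at some nondegenerate point of $\Delta$ is essential. By convexity, this covers each facet that lies in none of the hyperplanes $\lambda_i=\lambda_{i+1}$. These facets are the generalized Pauli constraints.

### 3.2 Two Stability Problems

In natural orbitals the selection rule is unstable, as we recall in Example 4.8. So one has to allow other orbitals.

**Problem 3.2.** Let $D$ be essential. Is there, for every state $x$, some $k\in K$ with $\|kx-P_Dkx\|^2=O(D(\lambda(x)))$?

A vector in the image of $P_D$ need not be pinned, because its occupation numbers may come in the wrong order. Finding a nearby pinned state is a special case of the following question. Let $C(V)\in[0,\infty]$ be the least constant such that, for every state $x$ and every $q\in\Delta$, there is a state $x'$ with
$$\lambda(x')=q,\qquad \|x-x'\|^2\le C(V)\,\|\lambda(x)-q\| .$$

**Problem 3.3.** Is $C(V)$ finite? If so, how does it grow with the format?

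Scaling algorithms [3] do not answer this directly. They stay in the orbit closure of $x$ under the complexified group, which may contain no state with spectra $q$.

## 4 Main Results

### 4.1 A Condition Number

Let $\kappa$ be the least number such that
$$\sum_i|\gamma_i|\le\kappa\,\Big\|\sum_i\gamma_iw_i\Big\|$$
for all linearly independent weights $w_i$ and all real $\gamma_i$. Taking a single weight shows $\sqrt N\kappa\ge1$.

**Lemma 4.1.** *We have $\kappa\le rN^{(r-1)/2}$. For tensors with three factors, $\kappa\le(n_1+n_2)\,2^{n_1+n_2}\sqrt{n_3}$.*

*Proof.* Let $v_1,\dots,v_k$ be linearly independent integer vectors of length at most $L$. Their Gram determinant is a positive integer. By Hadamard's inequality, each $v_i$ therefore has distance at least $L^{1-k}$ from the span of the others. Hence
$$\sum_i|\gamma_i|\le kL^{k-1}\Big\|\sum_i\gamma_iv_i\Big\|, \tag{4.1}$$
which gives the first bound.

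For the second, put $s:=n_1+n_2$ and $v:=\sum_i\gamma_iw_i$. Group the $w_i$ according to their third index $a$, and choose a representative $u_a$ in each group. Then
$$v=\sum_av_au_a+\sum_i\gamma_i\,(w_i-u_{a(i)}),$$
where the $v_a$ are coordinates of $v$ in the third block and the second sum omits the representatives. Since $\sum_a|v_a|\le\sqrt{n_3}\,\|v\|$, the second sum has length at most $3\sqrt{n_3}\,\|v\|$. The differences $w_i-u_{a(i)}$ are linearly independent, have length at most $2$, and lie in a space of dimension $s-2$. By (4.1), the absolute values of their coefficients sum to at most $3s2^{s-3}\sqrt{n_3}\,\|v\|$. Including the representatives, we get
$$\sum_i|\gamma_i|\le(1+6s2^{s-3})\sqrt{n_3}\,\|v\|\le s2^s\sqrt{n_3}\,\|v\|.\qquad\square$$

### 4.2 The Stable Selection Rule

**Theorem 4.2.** *Let $D$ be an essential constraint, let $x$ be a state, and put $\lambda:=\lambda(x)$. Then there is $k\in K$ such that $z:=kx$ involves only basis vectors $|w\rangle$ with $D(w)\ge0$, and*
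$$\|z-P_Dz\|^2+\tfrac12\,\|\rho(z)-\lambda\|^2\;\le\;D(\lambda).$$

This solves Problem 3.2 and is proved in Section 5. The second term says that the new orbitals are almost natural. If $x$ is pinned, then $\rho(z)=\lambda$ and $P_Dz=z$, whatever the degeneracies of $\lambda$.

As in [20], one obtains a guarantee for the variational ansatz defined by $D$. It now holds without a gap condition.

**Corollary 4.3.** *Let $H$ be a Hermitian operator on $V$ with extreme eigenvalues $E_{\min}\le E_{\max}$ and a ground state $x$. If $D$ is essential and $D(\lambda(x))<1$, then some state in $K\cdot\operatorname{im}P_D$ has energy at most $E_{\min}+(E_{\max}-E_{\min})\,D(\lambda(x))$.*

*Proof.* Normalize $k^{-1}P_Dkx$. The resulting state has squared overlap at least $1-D(\lambda(x))$ with $x$. $\square$

### 4.3 The Error Bound

**Theorem 4.4.** *We have $C(V)\le400\,N\kappa^3$.*

The proof is in Section 6. The theorem applies to all $q\in\Delta$, including boundary points and degenerate spectra. It yields exactly pinned states as follows.

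**Corollary 4.5.** *Let $D$ be any constraint that vanishes somewhere on $\Delta$, but not everywhere. Let $\gamma$ be its least positive value at a vertex of $\Delta$. Then for every state $x$ there is a pinned state $x'$ with*
$$\|x-x'\|^2\le400\sqrt2\,N^{3/2}\kappa^3\gamma^{-1}\,D(\lambda(x)).$$

*Proof.* Write $\lambda(x)=(1-t)q+tq'$ with $0\le t\le1$, where $q\in\Delta$ satisfies $D(q)=0$ and $q'$ is a convex combination of vertices at which $D$ is positive. Then $t\le D(\lambda(x))/\gamma$. Since $\Delta$ has diameter at most $\sqrt{2N}$, we get $\|\lambda(x)-q\|\le t\sqrt{2N}$. Now apply Theorem 4.4. $\square$

### 4.4 Lower Bound for Tensors

Section 7 gives an explicit construction proving the following.

**Lemma 4.6.** *Let $m\ge4$ and $V=\mathbb C^m\otimes\mathbb C^m\otimes\mathbb C^{m^2}$. There are a state $x$ and $q\in\Delta$ with $\|\lambda(x)-q\|\le2^{-m/2}$ such that every state with spectra $q$ has distance at least $1/(16m^7)$ from $x$.*

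Together with Lemma 4.1 and Theorem 4.4, this determines the growth asked for in Problem 3.3 for these formats.

**Theorem 4.7.** *For $m\ge4$ and $V=\mathbb C^m\otimes\mathbb C^m\otimes\mathbb C^{m^2}$ we have*
$$\frac{2^{m/2}}{256\,m^{14}}\;\le\;C(V)\;\le\;9600\,m^6\,64^m .$$

### 4.5 Examples and Open Questions

**Example 4.8.** For three qubits, consider the constraint $D=\lambda^{(1)}_2+\lambda^{(2)}_2-\lambda^{(3)}_2$ of [7], which involves the smaller eigenvalues of the three marginals. It allows the basis vectors $|111\rangle$, $|212\rangle$, $|122\rangle$. Let $x_t$ be the normalization of
$$\tfrac1{\sqrt2}|111\rangle+\tfrac12|212\rangle+\tfrac12|122\rangle+t\,|112\rangle .$$
As $t\to0$ we have $D(\lambda(x_t))\to0$. The eigenbases of the first two marginals tend to the standard basis, but that of the third tends to $(|1\rangle\pm|2\rangle)/\sqrt2$. So in the eigenbases, the forbidden basis vectors have limiting weight $\frac12$. Hence Theorem 4.2 is false if one insists on $\rho(z)=\lambda$. Compare [18] for three fermions.

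**Example 4.9.** The Pauli constraint $D=1-\lambda_1$ is essential. For every fermionic state $x$ and every $z\in Kx$ we have $\|z-P_Dz\|^2=1-\rho(z)_{11}\ge D(\lambda(x))$. So the first term in Theorem 4.2 has the optimal constant. Moreover, every pinned state has squared distance at least $D(\lambda(x))$ from $x$. Hence the exponents in Theorem 4.4 and Corollary 4.5 cannot be improved.

**Remark 4.10.** One cannot prescribe the marginals themselves in Theorem 4.4. For small $t>0$, let $x=\sqrt{1/2+t}\,|11\rangle+\sqrt{1/2-t}\,|22\rangle$. Keep the first marginal and rotate the eigenbasis of the second by $45^\circ$. The new pair is compatible and differs from the old one by $O(t)$. Yet every state with these marginals has overlap at most $1/\sqrt2$ with $x$.

**Questions 4.11.**

1. For $V=(\mathbb C^n)^{\otimes3}$, padding the example of Lemma 4.6 with zeros gives $2^{\Omega(\sqrt n)}\le C(V)\le2^{O(n)}$. What is the true growth?
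2. Is $C(V)$ superpolynomial for fermions?
3. For generalized Pauli constraints, can the constant in Corollary 4.5 be made polynomial?

## 5 Covering Functionals

This section proves Theorem 4.2. Its tools will be used again in Section 6.

### 5.1 A Second Order Estimate

Fix a sorted vector $q\in\mathbb R^r$ and put
$$F(y):=\|\lambda(y)-q\|^2\qquad(y\in V).$$
This function need not be smooth at degenerate spectra. We shall bound it from above by a smooth function.

Fix $y\in V$ such that $\rho(y)=p$ is diagonal and sorted, and put $e:=p-q$. Call a pair $i<j$ an *ascent* if $e_i<e_j$. For an ascent we have
$$q_i-q_j=(p_i-p_j)+(e_j-e_i)>0. \tag{5.1}$$

For $\delta\in V$ and real $t$ we have $\rho(y+t\delta)=p+tB+t^2\rho(\delta)$, where the Hermitian matrix $B=B(y,\delta)$ is given by
$$\operatorname{tr}(BX)=\langle\delta,\hat Xy\rangle+\langle y,\hat X\delta\rangle. \tag{5.2}$$
The map $B(\cdot,\cdot)$ is real bilinear, and $\|B(u,\delta)\|\le2\sqrt N\,\|u\|\,\|\delta\|$ for all $u\in V$. Let $B'$ arise from $B$ by setting to zero the entries $(i,j)$ and $(j,i)$ for all ascents. Define
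$$Q(\delta):=\|B'\|^2+2\langle\delta,\hat e\delta\rangle .$$

**Lemma 5.1.** *For every $\delta\in V$ and real $t\to0$,*
$$F(y+t\delta)\le F(y)+4t\operatorname{Re}\langle\delta,\hat ey\rangle+t^2Q(\delta)+O(|t|^3).$$

*Proof.* By (5.1) there is a skew-Hermitian matrix $A$, supported on the ascents and their transposes, such that $[A,q]=B-B'$. The matrix $\xi(t):=\exp(tA)\,q\,\exp(-tA)$ has sorted spectrum $q$, and
$$\rho(y+t\delta)-\xi(t)=e+tB'+t^2\big(\rho(\delta)-\tfrac12[A,[A,q]]\big)+O(|t|^3).$$
We apply (2.2) and expand the squared norm. The constant term is $\|e\|^2=F(y)$. The coefficient of $t$ is
$$2\operatorname{tr}(eB')=2\operatorname{tr}(eB)=4\operatorname{Re}\langle\delta,\hat ey\rangle .$$
The coefficient of $t^2$ is
$$Q(\delta)-\operatorname{tr}\big(e\,[A,[A,q]]\big)=Q(\delta)+\sum_{i,j}|A_{ij}|^2(e_i-e_j)(q_i-q_j).$$
By (5.1), no term of the last sum is positive. $\square$

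Let $U$ be the group of lower triangular matrices with ones on the diagonal. Its Lie algebra $\mathfrak n$ is spanned by the $E_{ji}$ with $i<j$.

**Lemma 5.2.** *Let $\tau\ge0$, and let $W$ be the span of the $|w\rangle$ with $e\cdot w\ge-\tau$. Write $y=y_++y_-$ with $y_+\in W$ and $y_-\perp W$. If $UW$ is not dense in $V$, then there is a unit vector $\delta$ with*
$$Q(\delta)<4N\|y_-\|^2-2\tau .$$

*Proof.* The differential of the morphism $U\times W\to V$, $(u,v)\mapsto uv$, at $(1,y_+)$ has image $\mathfrak ny_++W$. If this were all of $V$, the morphism would be dominant. Its image would then contain a nonempty Zariski open set, and so be dense in the euclidean topology.

Hence there is a unit vector $\delta$ orthogonal to $\mathfrak ny_++W$. From $\delta\perp W$ we get $\langle\delta,\hat e\delta\rangle<-\tau$.

Let $i\le j$ with $e_i\ge e_j$. By (5.2),
$$B(y_+,\delta)_{ji}=\langle\delta,\hat E_{ij}y_+\rangle+\langle\hat E_{ji}y_+,\delta\rangle .$$
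The first term vanishes because $\hat E_{ij}$ preserves $W$. The second vanishes for the same reason if $i=j$, and because $E_{ji}\in\mathfrak n$ if $i<j$. So every entry of $B'$ is zero or equals the corresponding entry of $B(y_-,\delta)$. Therefore $\|B'\|^2\le4N\|y_-\|^2$. $\square$

### 5.2 Choosing the Orbitals

For $h\in\mathbb R^r$, let $V_h$ be the span of the $|w\rangle$ with $h\cdot w\ge0$.

**Definition 5.3.** We call $h$ *covering* if $UV_h$ is dense in $V$.

We order the indices of each block by increasing $h_i$, breaking ties by increasing $i$, and denote this total order by $\preceq$. A *segment* is an initial segment of a block in this order. The next statement is a form of the trace inequality of Hersch and Zwahlen [6].

**Proposition 5.4.** *Let $h$ be covering, let $x\in V$, and put $\lambda:=\lambda(x)$. Then there is $z\in Kx\cap V_h$ such that, for every segment $I$,*
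$$\sigma(I):=\sum_{i\in I}\big(\rho(z)_{ii}-\lambda_i\big)\ge0 .$$

*Proof.* We may assume $\rho(x)=\lambda$. Choose $u_t\in U$ and $v_t\in V_h$ with $u_tv_t\to x$.

Consider the group of invertible matrices $b$ with $b_{ij}=0$ unless $j\preceq i$. It is connected, and its Lie algebra is spanned by matrix units $E_{ij}$ with $h_i\ge h_j$. So it preserves $V_h$. By Gram–Schmidt orthogonalization, we can write $u_t=k_t^{-1}b_t$ with $k_t\in K$ and $b_t$ in this group. After passing to a subsequence, $k_t\to k\in K$. Since $k_tu_tv_t=b_tv_t\in V_h$, the vector $z:=kx$ lies in $V_h$.

Let $I$ be a segment. We have $k_t=b_tu_t^{-1}$. So the rows of $k_t$ indexed by $I$ span the same space $S$ as the rows of $u_t^{-1}$ indexed by $I$. Row $i$ of $u_t^{-1}$ is supported on the indices $j\le i$ of its block. Orthogonalizing these rows in the order of increasing $i$, we obtain an orthonormal basis $(f_i)_{i\in I}$ of $S$ with the same support property.

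The trace on $S$ of the Hermitian form $f\mapsto\sum_j\lambda_j|f(j)|^2$ can be computed in either orthonormal basis. As $\lambda$ is sorted, this gives
$$\sum_{i\in I}(k_t\lambda k_t^*)_{ii}=\sum_{i\in I}\sum_j\lambda_j|f_i(j)|^2\ge\sum_{i\in I}\lambda_i .$$
The assertion follows in the limit, because $\rho(z)=k\lambda k^*$. $\square$

In a given block, let $\theta_1<\dots<\theta_s$ be the values of $h$, and let $I_a$ be the segment on which $h\le\theta_a$. Put $I_0:=\emptyset$. We have $\sigma(I_0)=\sigma(I_s)=0$, since $K$ preserves the trace of each block. Summation by parts and (2.1) give
$$h\cdot\lambda-\langle z,\hat hz\rangle=\sum_{\text{blocks}}\ \sum_{a=1}^{s-1}(\theta_{a+1}-\theta_a)\,\sigma(I_a). \tag{5.3}$$
The right-hand side is nonnegative, and $\langle z,\hat hz\rangle\ge0$ because $z\in V_h$. We conclude:

**Corollary 5.5.** *If $h$ is covering, then $h\cdot q\ge0$ for all $q\in\Delta$.*

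### 5.3 Proof of Theorem 4.2

Put $h_i:=c_i+c_0/N$. Then $h\cdot w=D(w)$ for all weights, and $h\cdot\lambda=D(\lambda)$ on $\Delta$. By homogeneity, $h\cdot\lambda(v)\ge0$ for all $v\in V$.

**Claim 5.6.** *The vector $h$ is covering.*

*Proof.* We may assume $h\ne0$. Take $p$ as in Definition 3.1, and a state $y$ with $\rho(y)=p$. By the choice of $p$, the vector $q:=p-th$ is sorted for small $t>0$. For all $v\in V$ we have
$$\|h\|\,\|\lambda(v)-q\|\ge h\cdot(\lambda(v)-q)\ge t\|h\|^2,$$
with equality throughout for $v=y$. So $y$ minimizes $F$, and $e=th$.

Lemma 5.1 now forces $\hat ey=0$ and $Q(\delta)\ge0$ for all $\delta$. We apply Lemma 5.2 with $\tau=0$. Here $W=V_h$ and $y_-=0$, so $UV_h$ must be dense. $\square$

Take $z$ from Proposition 5.4. The operator $\hat h$ has integer eigenvalues and $z\in V_h$. Therefore
$$\|z-P_Dz\|^2\le\langle z,\hat hz\rangle. \tag{5.4}$$

**Claim 5.7.** *We have $\frac12\|\rho(z)-\lambda\|^2\le D(\lambda)-\langle z,\hat hz\rangle$.*

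*Proof.* Since $\|\rho(z)\|=\|\lambda\|$, the left-hand side equals $\sum_i\lambda_i(\lambda_i-\rho(z)_{ii})$.

Fix a block and write $I_{a+1}\setminus I_a=\{j_1<\dots<j_l\}$, where $0\le a<s$. For each $g\le l$, the set $I_a\cup\{j_1,\dots,j_g\}$ is a segment. Hence
$$\sum_{\mu\le g}\big(\lambda_{j_\mu}-\rho(z)_{j_\mu j_\mu}\big)=\sigma(I_a)-\sigma(I_a\cup\{j_1,\dots,j_g\})\le\sigma(I_a).$$
Moreover $1\ge\lambda_{j_1}\ge\dots\ge\lambda_{j_l}\ge0$. Summation by parts shows that the indices $j_1,\dots,j_l$ contribute at most $\sigma(I_a)$ to $\sum_i\lambda_i(\lambda_i-\rho(z)_{ii})$.

We sum over $a$ and over the blocks. The differences $\theta_{a+1}-\theta_a$ are positive integers, so (5.3) gives the claim. $\square$

Adding (5.4) and Claim 5.7 proves Theorem 4.2.

## 6 Proof of Theorem 4.4

Fix $q\in\Delta$ and put $M:=34N\kappa^3$. It is enough to show that the error can be halved by a short move.

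**Lemma 6.1.** *Let $x\in V$ and $\varepsilon:=\|\lambda(x)-q\|$. Then there is $y\in V$ with $\|\lambda(y)-q\|\le\varepsilon/2$ and $\|y-x\|^2\le M\varepsilon$.*

Indeed, iterating the lemma produces a Cauchy sequence. Its limit $x'$ satisfies $\lambda(x')=q$ and
$$\|x-x'\|^2\le(1-2^{-1/2})^{-2}M\varepsilon\le400N\kappa^3\varepsilon .$$
Taking traces shows $\|x'\|=1$.

To prove the lemma, we minimize a penalized distance, a standard device for error bounds (cf. [10]). If the error at the minimizer is still large, we round its direction to a covering vector and contradict Corollary 5.5.

### 6.1 The Penalized Minimizer

Assume $\varepsilon>0$, and let $y$ minimize the continuous and coercive function
$$\|y-x\|^2+\frac M\varepsilon F(y).$$
Its value at $x$ is $M\varepsilon$, so $\|y-x\|^2\le M\varepsilon$. After applying the same element of $K$ to $x$ and $y$, we may assume that $\rho(y)=p$ is diagonal and sorted. Put $e:=p-q$ and $\eta:=\|e\|$. Suppose for a contradiction that $\eta>\varepsilon/2$.

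We compare $y$ with $y+t\delta$ for both signs of $t$, using Lemma 5.1. The terms of first order give $\hat ey=\frac\varepsilon{2M}(x-y)$. Those of second order give $\|\delta\|^2+\frac M\varepsilon Q(\delta)\ge0$. Hence
$$\|\hat ey\|^2\le\frac{2\eta^3}M,\qquad Q(\delta)\ge-\frac{2\eta}M\quad\text{for }\|\delta\|=1. \tag{6.1}$$

Put $\tau:=\eta/(2\kappa)$, and let $y'$ be the component of $y$ on the basis vectors with $|e\cdot w|>\tau$. Then
$$\|y'\|^2\le\frac{\|\hat ey\|^2}{\tau^2}\le\frac{8\kappa^2\eta}M=\frac{4\eta}{17N\kappa}. \tag{6.2}$$

**Claim 6.2.** *If $W$ is the span of the $|w\rangle$ with $e\cdot w\ge-\tau$, then $UW$ is dense in $V$.*

*Proof.* Otherwise Lemma 5.2, the inequality $\|y_-\|\le\|y'\|$, and (6.2) give a unit vector $\delta$ with
$$Q(\delta)<\frac{16\eta}{17\kappa}-\frac\eta\kappa=-\frac\eta{17\kappa}\le-\frac{2\eta}M .$$
In the last step we used $N\kappa^2\ge1$. This contradicts (6.1). $\square$

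### 6.2 Rounding the Error

Consider the polyhedral cone of all $h\in\mathbb R^r$ such that, for every weight $w$,
$$h\cdot w=0\ \text{ if }|e\cdot w|\le\tau,\qquad h\cdot w\ge0\ \text{ if }e\cdot w>\tau .$$
Let $h$ be the point of this cone nearest to $e$. Then $(e-h)\cdot h=0$, and so $\|h\|\le\eta$. The next claim is an instance of Hoffman's bound [8].

**Claim 6.3.** *We have $\|e-h\|\le\eta/2$.*

*Proof.* The vector $e-h$ lies in the polar cone. By Carathéodory's theorem we can write $e-h=\sum_i\gamma_iw_i$ with linearly independent weights $w_i$, where for each $i$ either $|e\cdot w_i|\le\tau$, or $e\cdot w_i>\tau$ and $\gamma_i\le0$. Therefore
$$\|e-h\|^2=(e-h)\cdot e=\sum_i\gamma_i\,(e\cdot w_i)\le\tau\sum_i|\gamma_i|\le\kappa\tau\,\|e-h\| .$$
Since $\kappa\tau=\eta/2$, the claim follows. $\square$

It follows that
$$h\cdot e=\eta^2-\|e-h\|^2\ge\tfrac34\eta^2 .$$

On the other hand, $W\subseteq V_h$. So $h$ is covering by Claim 6.2, and Corollary 5.5 gives $h\cdot q\ge0$. Moreover, $\hat h$ annihilates $y-y'$. Using (6.2) and $\sqrt N\kappa\ge1$, we obtain
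$$h\cdot e\le h\cdot p=\langle y',\hat hy'\rangle\le\sqrt N\,\eta\,\|y'\|^2\le\tfrac4{17}\eta^2 .$$
This contradiction proves Lemma 6.1, and with it Theorem 4.4.

## 7 Proof of Lemma 4.6

For a state $x\in\mathbb C^m\otimes\mathbb C^m\otimes\mathbb C^{m^2}$, let $\rho_{12}(x)$ be its reduced density matrix on the first two factors. It has the same spectrum as $\rho_3(x)$, and every density matrix on $\mathbb C^m\otimes\mathbb C^m$ arises in this way. We index its rows and columns by the *cells* $(i,j)$ of an $m\times m$ array, where $0\le i,j<m$.

We start from a diagonal density matrix that is determined by its spectra up to local unitaries. This uses the additive orderings of cells from Klyachko [12]. We then rotate it so that the changes of the marginals almost cancel. The cancellation comes from a doubling chain of the kind behind exponentially small weight margins [4].

### 7.1 A Rigid Target

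Put $\ell:=\lfloor m/2\rfloor-1\ge1$. Consider the following ordered pairs of cells:

- for $t=0$, the pairs $\big((0,1),(1,0)\big)$ and $\big((1,1),(0,0)\big)$;
- for $1\le t\le\ell$, the pairs $\big((2t,t+1),(2t+1,t)\big)$ and $\big((2t+1,0),(2t,t)\big)$.

All these cells are distinct. The two cells of a pair lie in different rows and in different columns.

Put $\beta_0:=0$ and $\beta_j:=4^j$ for $j\ge1$. Choose real numbers $\alpha_i$ with $\alpha_{2t+1}-\alpha_{2t}=2\cdot4^t$ for $0\le t\le\ell$. Then the sum $\alpha_i+\beta_j$ is strictly larger at the first cell of each pair than at the second. After a small perturbation that keeps these inequalities and $\alpha_1>\alpha_0$, all $m^2$ sums are distinct. Let
$$H:=\operatorname{diag}(\alpha)\otimes1+1\otimes\operatorname{diag}(\beta).$$

Put $Z:=m^2(m^2+1)/2$. Assign the values $1/Z,2/Z,\dots,m^2/Z$ to the cells in the order of increasing $\alpha_i+\beta_j$, and let $\nu$ be the resulting diagonal density matrix. Choose a state $x_0$ with $\rho_{12}(x_0)=\nu$, and put $q:=\lambda(x_0)$.

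**Claim 7.1.** *If $\lambda(x')=q$, then $\rho_{12}(x')$ commutes with $\rho_1(x')\otimes1$.*

*Proof.* The assertion is invariant under $K$. So we may assume that $x'$ and $x_0$ have the same first two marginals. Then $\operatorname{tr}(\rho_{12}(x')H)=\operatorname{tr}(\nu H)$, and $\rho_{12}(x')$ is unitarily conjugate to $\nu$.

Every maximizer of $\operatorname{tr}(\,\cdot\,H)$ on this conjugacy class commutes with $H$. It is therefore diagonal, because $H$ has distinct eigenvalues. By the rearrangement inequality, the only maximizer is $\nu$. Hence $\rho_{12}(x')=\nu$, which commutes with the diagonal matrix $\rho_1(x')\otimes1$. $\square$

### 7.2 The Perturbed State

Put $s_0:=1/(2Z)$ and $s_t:=2^{-t}/Z$ for $1\le t\le\ell$. In each pair $(u,u')$ we have $\nu_u-\nu_{u'}\ge1/Z$. For both pairs with index $t$, we conjugate $\nu$ by a rotation in the plane of $u$ and $u'$, through an angle $\varphi$ with
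$$(\nu_u-\nu_{u'})\sin^2\varphi=s_t .$$
On the diagonal, this moves the mass $s_t$ from $u$ to $u'$. Let $x$ be a state for which $\rho_{12}(x)$ is the resulting matrix.

**Claim 7.2.** *We have $\rho_1(x)=\rho_1(x_0)$ and $\|\lambda(x)-q\|\le2^{-m/2}$.*

*Proof.* The spectrum of the third marginal is unchanged. The new off-diagonal entries connect cells in different rows and columns, so they do not affect the first two marginals. The two pairs with index $t$ move equal masses in opposite directions between the rows $2t$ and $2t+1$. So the first marginal is unchanged.

Put $g_j:=E_{jj}-E_{00}$. Since $s_0=s_1$ and $s_{t-1}=2s_t$ for $t\ge2$, the second marginal changes by
$$-2s_0\,g_1+\sum_{t=1}^{\ell}s_t\,(2g_t-g_{t+1})=-s_\ell\,g_{\ell+1}.$$
This has norm $\sqrt2\cdot2^{-\ell}/Z\le2^{-m/2}$, because $\ell\ge(m-3)/2$ and $Z\ge4$. The claim follows from (2.2). $\square$

The last claim completes the proof of Lemma 4.6.

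**Claim 7.3.** *If $\lambda(x')=q$, then $\|x-x'\|\ge1/(16m^7)$.*

*Proof.* Consider the pair $u=(0,1)$, $u'=(1,0)$. The corresponding off-diagonal entry of $\rho_{12}(x)$ has absolute value
$$\sqrt{s_0\,(\nu_u-\nu_{u'}-s_0)}\ge\frac1{2Z}.$$
Since $\alpha_1>\alpha_0$, each cell of row $1$ has a larger value of $\nu$ than the cell of row $0$ in the same column. So the diagonal entries $0$ and $1$ of $\rho_1(x)$ differ by at least $m/Z$. Hence the commutator $[\rho_{12}(x),\rho_1(x)\otimes1]$ has operator norm at least $m/(2Z^2)$.

For $x'$ this commutator vanishes, by Claim 7.1. Reduced density matrices have operator norm at most $1$. When $x$ is replaced by $x'$, they change by at most $2\|x-x'\|$ in that norm, since the partial trace contracts the trace norm. So the commutator changes by at most $8\|x-x'\|$. With $Z\le m^4$ we get
$$\|x-x'\|\ge\frac m{16Z^2}\ge\frac1{16m^7}.\qquad\square$$
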